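\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\cok{\operatorname{Coker}}
\def\cx{\operatorname{cx}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\G{\mathcal{G}}
\def\ge{\geqslant}
\def\Hom{\operatorname{Hom}}
\def\im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\N{\mathbb{N}}
\def\op{\mathrm{op}}
\def\pd{\operatorname{pd}}
\def\syz{\mathrm{\Omega}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{Tr}}
\def\ured{\operatorname{\mathsf{{}^\ast\!red}}}
\begin{document}
\title{On $(m,n)$-torsionfree modules and resolutions of the transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A theorem of Araya and Takahashi characterizes the $(m,n)$-torsionfree modules over a two-sided noetherian ring by means of exact sequences with exact dual.
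First, we give a short self-contained proof of it, in which one dimension shift is applied to a module and to its transpose.
Next, we shorten the proof of their theorem comparing complexity with upper reducing projective dimension.
\end{abstract}
\maketitle

\section{Introduction}

Araya and Takahashi \cite{AT} base their study of reducing homological dimensions on two theorems.
The main purpose of this note is to simplify the proof of the first one.
We also treat the second.

Fix a two-sided noetherian ring $\Lambda$.
All modules in this note are finitely generated.
For $m,n\in\N\cup\{\infty\}$, a right $\Lambda$-module $M$ is called {\em $(m,n)$-torsionfree} when $\Ext_\Lambda^i(M,\Lambda)$ vanishes for $1\le i\le m$ and $\Ext_{\Lambda^\op}^j(\tr M,\Lambda)$ vanishes for $1\le j\le n$, where $\tr M$ is the Auslander transpose.
The first theorem is \cite[Theorem 1.1]{AT}; we shall prove it in its stronger form \cite[Theorem 2.2]{AT}.

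\begin{thm}[Araya--Takahashi]\label{A}
For $m,n\in\N\cup\{\infty\}$, the $(m,n)$-torsionfree $\Lambda$-modules are, up to isomorphism, precisely the modules $\im\partial$ arising from exact sequences
$$
G_{m+1}\to\cdots\to G_0\xrightarrow{\partial}G_{-1}\to\cdots\to G_{-n}
$$
that have $(m,n)$-torsionfree terms and exact $\Lambda$-dual.
\end{thm}

The case $m=n=\infty$ is a stability statement for totally reflexive modules.
Stability theorems for Gorenstein categories are due to Sather-Wagstaff, Sharif and White \cite{SSW}; see also Huang \cite{H}.

The proof in \cite{AT} obtains the two vanishing conditions on $M=\im\partial$ by two different inductions.
The harder one, for $\tr M$, cuts the right half of the sequence into short exact sequences.
At each step it passes to transposes through the six-term exact sequence of Auslander and Bridger \cite[Lemma (3.9)]{AB}, and checks that a connecting map is zero.
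Our observation is that this second argument can be dropped.
If $P_1\to P_0\to M\to0$ is a projective presentation and $(-)^\ast$ is the $\Lambda$-dual, then the hypothesis already supplies a partial resolution of the transpose:
$$
G_{-n}^\ast\to\cdots\to G_{-1}^\ast\to P_0^\ast\to P_1^\ast\to\tr M\to0.
$$
Dualizing it gives back the right half of the original sequence.
So the vanishing for $\tr M$ follows from the same dimension shift as the vanishing for $M$, and nothing need be known about the behavior of $\tr$ on exact sequences.
For projective $G_i$ this resolution is the classical one behind \cite[Theorem (2.17)]{AB}.
The point here is that it still works when the $G_i$ are only $n$-torsionfree.
The facts from \cite{AB} that we use are proved below, so that only basic properties of $\Ext$ and the definition of $\tr$ are assumed.

The second theorem is \cite[Theorem 1.3]{AT}.

\begin{thm}[Araya--Takahashi]\label{B}
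Over a commutative noetherian local ring, the complexity of a module is at most its upper reducing projective dimension, with equality for modules of reducible complexity.
\end{thm}

For this we start from the same inequality of Betti numbers as \cite{AT}, and replace the estimates along arithmetic progressions made there by one telescoping sum.
A related bound, for modules already known to have finite complexity, is due to Celikbas, Dey, Kobayashi and Matsui \cite[Corollary 4.3]{CDKM}.

Section \ref{S2} concerns $(m,n)$-torsionfree modules and contains the proof of Theorem \ref{A}.
Section \ref{S3}, which is independent of it, contains the proof of Theorem \ref{B}.

\section{$(m,n)$-torsionfree modules and dimension shifting}\label{S2}

This section consists of two classical lemmas, with proofs, followed by the main theorem.

We write $(-)^\ast$ for the $\Lambda$-dual of right and of left modules, and identify a projective module with its double dual.
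A sequence is {\em exact} if it is exact at each term having both an incoming and an outgoing arrow.
A sequence with an infinite end index continues indefinitely on that side.

\begin{dfn}
Given a projective presentation $P_1\to P_0\to M\to0$, the {\em transpose} $\tr M$ is defined by the exact sequence
\begin{equation}\label{tr}
0\to M^\ast\to P_0^\ast\to P_1^\ast\to\tr M\to0.
\end{equation}
Up to projective summands it does not depend on the presentation.
Following \cite{AT}, we write $\G_{mn}$ for the class of $(m,n)$-torsionfree right $\Lambda$-modules.
It contains the projective modules, and $\G_{mn}=\G_{m0}\cap\G_{0n}$.
\end{dfn}

The first lemma is ordinary dimension shifting; compare \cite[Exercise 2.4.3]{W}.
It will be used over both $\Lambda$ and $\Lambda^\op$.

\begin{lem}\label{shift}
Let $l\in\N\cup\{\infty\}$, and let $X_{l+1}\to\cdots\to X_1\to X_0$ be an exact sequence with exact dual.
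Suppose that $\Ext_\Lambda^h(X_i,\Lambda)=0$ whenever $h\ge1$ and $h+i\le l$.
Then $C=\cok(X_1\to X_0)$ satisfies $\Ext_\Lambda^r(C,\Lambda)=0$ for all $1\le r\le l$.
\end{lem}

\begin{proof}
Put $C_i=\cok(X_{i+1}\to X_i)$.
For $0\le i<r$ we have an exact sequence $0\to C_{i+1}\to X_i\to C_i\to0$ with $\Ext_\Lambda^{r-i}(X_i,\Lambda)=0$.
Hence the connecting maps
$$
C_r^\ast\to\Ext_\Lambda^1(C_{r-1},\Lambda)\to\cdots\to\Ext_\Lambda^r(C_0,\Lambda)
$$
are all surjective.
The first of them is zero, because $X_{r-1}^\ast$ maps onto $\Ker(X_r^\ast\to X_{r+1}^\ast)=C_r^\ast$.
\end{proof}

The second lemma is due to Auslander and Bridger \cite[Proposition (2.6) and Theorem (2.17)]{AB}.
It amounts to writing out the definition of $\G_{0n}$.

\begin{lem}\label{dual}
Let $1\le n\le\infty$ and $M\in\G_{0n}$.
\begin{enumerate}[\rm(1)]
\item
There is an exact sequence $0\to M\to P_{-1}\to\cdots\to P_{-n}$ with each $P_i$ projective and with exact dual.
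\item
The evaluation map $M\to M^{\ast\ast}$ is injective, and it is bijective if $n\ge2$.
\item
One has $\Ext_{\Lambda^\op}^h(M^\ast,\Lambda)=0$ for $1\le h\le n-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a projective resolution of $M^\ast$ as $\cdots\to P_{-2}^\ast\to P_{-1}^\ast\to M^\ast\to0$ with each $P_i$ projective.
Joined to \eqref{tr}, it becomes a projective resolution of $\tr M$.
Thus $\Ext_{\Lambda^\op}^h(M^\ast,\Lambda)\cong\Ext_{\Lambda^\op}^{h+2}(\tr M,\Lambda)$ for $h\ge1$, which gives (3).
The dual complex $P_1\to P_0\to P_{-1}\to\cdots$ has homology $\Ext_{\Lambda^\op}^j(\tr M,\Lambda)$ at $P_{1-j}$.
It therefore induces an exact sequence $0\to M\to P_{-1}\to\cdots\to P_{-n}$, whose dual is part of the chosen resolution of $M^\ast$.
This is (1).
Finally, $M\to P_{-1}$ is the evaluation map followed by the inclusion of $M^{\ast\ast}=\Ker(P_{-1}\to P_{-2})$, so (2) is read off from the same sequence.
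\end{proof}

We can now prove \cite[Theorem 2.2]{AT}, whose equivalence (1) $\Leftrightarrow$ (3) is Theorem \ref{A}.
When $n=0$ there is no term $G_{-1}$, and $\im\partial$ is understood to be $\cok(G_1\to G_0)$.
When $n\ge1$ these two modules are isomorphic by exactness.

\begin{thm}\label{main}
Let $m,n\in\N\cup\{\infty\}$, and let $M$ be a $\Lambda$-module.
Consider exact sequences
$$
\sigma:\ G_{m+1}\to\cdots\to G_0\xrightarrow{\partial}G_{-1}\to\cdots\to G_{-n}
$$
with $\sigma^\ast$ exact and $\im\partial\cong M$.
The four conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item
$M\in\G_{mn}$.
\item
There is such a $\sigma$ with every $G_i$ projective.
\item
There is such a $\sigma$ with every $G_i$ in $\G_{mn}$.
\item
There is such a $\sigma$ with $G_i\in\G_{m0}$ for $i\ge0$ and $G_i\in\G_{0n}$ for $i<0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2):
The part $P_{m+1}\to\cdots\to P_0\to M\to0$ of a projective resolution has exact dual, as $M\in\G_{m0}$.
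If $n\ge1$, join it to the sequence of Lemma \ref{dual}(1).

(2) $\Rightarrow$ (3) $\Rightarrow$ (4):
These are immediate from the definition of $\G_{mn}$.

(4) $\Rightarrow$ (1):
Lemma \ref{shift}, applied to $G_{m+1}\to\cdots\to G_0$ with $l=m$, gives $M\in\G_{m0}$.
To prove $M\in\G_{0n}$ we may assume $n\ge1$.
Since $M\cong\cok(G_1\to G_0)$ and $M^\ast\cong\Ker(G_0^\ast\to G_1^\ast)$, the exactness of $\sigma$ and $\sigma^\ast$ shows that $0\to M\to G_{-1}\to\cdots\to G_{-n}$ and its dual are exact.
Joining these to a projective presentation $P_1\to P_0\to M\to0$ and to \eqref{tr} respectively, we get exact sequences
$$
\tau:\ P_1\to P_0\to G_{-1}\to\cdots\to G_{-n},\qquad
\tau^\ast:\ G_{-n}^\ast\to\cdots\to G_{-1}^\ast\to P_0^\ast\to P_1^\ast.
$$
We check the hypotheses of Lemma \ref{shift} for $\tau^\ast$, with $l=n$.
By Lemma \ref{dual}(2), the evaluation map $\tau\to\tau^{\ast\ast}$ is bijective on every term, except that for $n=1$ it may be merely injective on the last term.
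In either case $\tau^{\ast\ast}$ is exact.
The terms $X_0=P_1^\ast$ and $X_1=P_0^\ast$ of $\tau^\ast$ are projective.
For the other terms $X_i=G_{1-i}^\ast$ we have $i\ge2$, so $h+i\le n$ forces $h\le n-2$, and Lemma \ref{dual}(3) gives the required vanishing.
As $\cok(X_1\to X_0)=\tr M$, Lemma \ref{shift} yields $\Ext_{\Lambda^\op}^j(\tr M,\Lambda)=0$ for all $1\le j\le n$.
\end{proof}

\section{Upper reducing projective dimension and complexity}\label{S3}

This section is devoted to Theorem \ref{B}.
Here $R$ is a commutative noetherian local ring with residue field $k$.
For an $R$-module $M$ we put $\beta_i(M)=\dim_k\Tor_i^R(M,k)$ and write $\syz^nM$ for the $n$th syzygy.

It is convenient to phrase the definitions of Araya and Takahashi \cite{AT} and of Bergh \cite{B} in common terms.

\begin{dfn}
By a {\em reducing chain} of length $s\ge0$ for an $R$-module $M$ we mean modules $M=M_0,M_1,\dots,M_s$ with $\pd_RM_s<\infty$, together with exact sequences $0\to M_{i-1}\to M_i\to\syz^{n_i}M_{i-1}\to0$ for $1\le i\le s$, where $n_i\ge0$.
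\begin{enumerate}[(1)]
\item
The {\em upper reducing projective dimension} $\ured_R^{\pd}M$ is the infimum of the lengths of the reducing chains for $M$.
\item
The {\em complexity} $\cx_RM$ is the infimum of the integers $c\ge0$ with $\beta_i(M)=O(i^{c-1})$.
Thus $\cx_RM=0$ exactly when $\beta_i(M)=0$ for $i\gg0$, that is, when $\pd_RM<\infty$.
\item
The module $M$ has {\em reducible complexity} if $\cx_RM<\infty$ and there is a reducing chain for $M$ with $\cx_RM_i<\cx_RM_{i-1}$ and $\depth_RM_i=\depth_RM_{i-1}$ for $1\le i\le s$.
\end{enumerate}
\end{dfn}

In this notation Theorem \ref{B}, which is also \cite[Theorem 3.6]{AT}, reads as follows.

\begin{thm}
Every $R$-module $M$ satisfies $\cx_RM\le\ured_R^{\pd}M$, and equality holds when $M$ has reducible complexity.
\end{thm}

\begin{proof}
Consider an exact sequence $0\to M\to N\to\syz^nM\to0$, and put $w_i=\beta_i(M)+\cdots+\beta_{i+n}(M)$.
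For $i\ge1$ the induced exact sequence $\Tor_i^R(N,k)\to\Tor_{i+n}^R(M,k)\to\Tor_{i-1}^R(M,k)$ gives
$$
w_i-w_{i-1}=\beta_{i+n}(M)-\beta_{i-1}(M)\le\beta_i(N).
$$
Hence $\beta_i(M)\le w_i\le w_0+\beta_1(N)+\cdots+\beta_i(N)$.
If $c=\cx_RN$ is finite, the right side is $O(i^c)$; for $c=0$ it is eventually constant.
So $\cx_RM\le\cx_RN+1$.
Along a reducing chain of length $s$ this gives $\cx_RM\le\cx_RM_s+s=s$, which proves the inequality.

If $M$ has reducible complexity, then the complexity drops at each step of some reducing chain.
The length of that chain is at most $\cx_RM$, and therefore $\ured_R^{\pd}M\le\cx_RM$.
\end{proof}

\end{document}
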